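# Beyond χ-completeness: an exact criterion and a sharp Chernoff theorem for the discrete Gauss–Bonnet operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anné and Torki-Hamza proved that the Gauss–Bonnet operator $D=d+\delta$ of a χ-complete graph is essentially self-adjoint. We improve both the hypothesis and the conclusion. First, replacing volume by capacity in the definition of χ-completeness gives a necessary and sufficient condition. Second, we determine the optimal range of powers of $D$ that are essentially self-adjoint on χ-complete graphs and simplicial complexes. This range is $k\le 2$ or $k<2/(1-e^{-\lambda})$, where $\lambda$ is a doubly exponential growth rate of the weighted degree. The bound is attained for every $\lambda$ by an unweighted tree. In particular, Chernoff's theorem fails on χ-complete graphs already for $D^3$.

## 1. Setting and results

Let $K$ be an infinite connected simplicial complex of finite dimension $N$, in which every vertex lies in finitely many simplices. Write $\Sigma_j$ for its $j$-simplices, $V=\Sigma_0$ and $\Sigma=\bigcup_{j\geq 0}\Sigma_j$. Fix a weight $m:\Sigma\to(0,\infty)$. The graphs of [AT] are the case $N=1$, with $m=c$ on vertices and $m=r$ on edges.

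Orient each simplex, so that cochains are functions $\Sigma\to\mathbb C$. Let $C_c$ be the space of finitely supported cochains and let $\ell^2=\ell^2(\Sigma,m)$. We use the pairing $\langle f,g\rangle=\sum mf\bar g$ when $f,g\in\ell^2$ or when one of them lies in $C_c$. Put $\|f\|_S=\|1_Sf\|$.

Write $\sigma\prec\tau$ if $\sigma$ is a face of $\tau$ of codimension one. Write $x\sim y$ if $x\prec y$ or $y\prec x$. In that case $x\vee y$ is the larger simplex and $[x:y]=[y:x]=\pm1$ is the incidence number. The operator $D=d+\delta$ and the weighted degree are given by
$$
Df(x)=\frac1{m(x)}\sum_{y\sim x}[x:y]\,m(x\vee y)f(y),\qquad 
\operatorname{Deg}\sigma=\frac1{m(\sigma)}\sum_{\tau\succ\sigma}m(\tau).
$$
The operator $D$ is formally symmetric and preserves $C_c$. The Laplacian $\Delta=D^2=\bigoplus_j\Delta_j$ preserves the degree of cochains. "ESA" means essentially self-adjoint on $C_c$.

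A *cut-off sequence* is a sequence of finitely supported functions $\chi_n:V\to[0,1]$ such that, at each vertex, $\chi_n=1$ for all large $n$. We call $K$ *χ-complete* if some cut-off sequence satisfies, for a constant $G$,
$$
\sum_{\tau\succ\sigma}m(\tau)\operatorname{osc}_\tau(\chi_n)^2\le G\,m(\sigma)\qquad\text{for all }\sigma\text{ and }n. \tag{χ}
$$
Here $\operatorname{osc}_\tau$ is the maximum minus the minimum over the vertices of $\tau$. For graphs this is the definition of [AT].

### Previous results

*Sufficient conditions.* Theorem 1 of [AT] says that $D$ is ESA on every χ-complete graph. For graphs, χ-completeness is equivalent to the existence of an intrinsic pseudo-metric with finite balls [LSW, Theorem A.1]. Criteria of this metric type for $\Delta_0$ are in [HKMW]. Completeness theorems for $D$ and $\Delta$ on complexes are due to Chebbi [Ch], Bartmann and Keller [BK], and Ennaceur and Jadlaoui [EJ]. The paper [BK] also treats complexes that are not locally finite. It is known that χ-completeness is not necessary [EJ].

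*Characterizations.* On a graph, $D$ is ESA exactly when $\Delta_0$ has form uniqueness (see §2). Form uniqueness has been characterized by the vanishing of boundary capacities, in [HKMW] when the boundary has finite capacity and in [S, Theorem 6.9] using excessive functions. For diffusions, a criterion of Maz'ya and Robinson [R] uses a separate approximating sequence for each set of finite capacity.

*Higher powers.* On a complete manifold every power of $d+\delta$ is ESA [C]. This theorem of Chernoff is the model for [AT], but the discrete results above stop at $D^2$. Milatovic [M] proved that $\Delta_0^2$ is ESA under hypotheses that imply $\inf_V m>0$ and $\operatorname{Deg}x=O(|x|)$, where $|x|$ is the combinatorial distance to a root. He also allows magnetic fields and potentials, which we do not consider. Nelson's analytic vector theorem gives all powers when $\operatorname{Deg}x=O(|x|^2)$.

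### New results

For a graph, put $\|f\|_1^2=\|f\|^2+\|df\|^2$ and
$$
H^1=\{f:V\to\mathbb C:\|f\|_1<\infty\},\qquad 
\operatorname{Cap}(U)=\inf\{\|f\|_1^2: f\in H^1,\ f\ge1\text{ on }U\}.
$$

**Theorem A.** *For a graph $K$, the following are equivalent.*

(a) *$D$ is ESA.*

(b) *There are a cut-off sequence and a constant $C$ such that, for all $n$ and all finite $U\subset V$,*
$$\sum_{x\in U}\sum_{e\ni x}m(e)|d\chi_n(e)|^2\le C\operatorname{Cap}(U).$$

(c) *There are edge lengths $\ell(e)>0$ whose path metric has finite balls and which satisfy*
$$\sum_{x\in V}|f(x)|^2\sum_{e\ni x}m(e)\ell(e)^2\le\|f\|_1^2\qquad(f\in H^1).$$

Condition (χ) is (b) with $\operatorname{Cap}(U)$ replaced by the smaller number $m(U)$. Likewise, the usual intrinsic condition on $\ell$ is the inequality in (c) with $\|f\|^2$ on the right. So Theorem A contains [AT, Theorem 1] and weakens its hypothesis as far as possible. The main new point is that a single cut-off sequence, or a single complete metric, always witnesses essential self-adjointness.

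We turn to powers. For a cut-off sequence, let $\Theta_n$ be the set of simplices on all of whose vertices $0<\chi_n<1$. Put
$$
s_n=\max_{e\in\Sigma_1}|d\chi_n(e)|,\qquad \Lambda_n=\max\big(\{3\}\cup\{\operatorname{Deg}\sigma:\sigma\in\Theta_n\}\big).
$$
Call the sequence *admissible* if it satisfies (χ) and $s_n\to0$.

Every χ-complete complex has an admissible sequence. Indeed, pass to a subsequence for which the $d\chi_n$ have disjoint supports, and replace $\chi_n$ by $(\chi_{n+1}+\dots+\chi_{2n})/n$. Then $s_n\le1/n$, and (χ) persists by convexity. Define
$$
\lambda(K)=\inf_{(\chi_n)\text{ admissible}}\ \liminf_{n\to\infty}\,s_n\log\log\Lambda_n\in[0,\infty],\qquad k_*(\lambda)=\frac2{1-e^{-\lambda}},
$$
with $k_*(0)=\infty$ and $k_*(\infty)=2$.

**Theorem B.** *Let $K$ be a χ-complete complex. Then $D$ is ESA, and $C_c$ is a core for $|\bar D|^k$ for every real $k>0$ such that*
$$k\le2\qquad\text{or}\qquad k<k_*(\lambda(K)).\tag{1}$$

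For an integer $k$, the conclusion says that $D^k$ is ESA. Thus $D^3$ is ESA if $\lambda(K)<\log3$, $\Delta^2$ is ESA if $\lambda(K)<\log2$, and all powers are ESA if $\lambda(K)=0$. We claim no novelty for $k\le2$.

**Theorem C.** *For every $\lambda\in(0,\infty]$ there is a χ-complete tree $K$ with $m\equiv1$ and $\lambda(K)=\lambda$ on which $C_c$ is a core for $|\bar D|^k$ only when (1) holds. For $\lambda=\infty$, neither $D^3$ nor $\Delta_0^2$ is ESA.*

The number $\lambda(K)$ is easy to bound. Suppose $h:V\to[0,\infty)$ has finite sublevel sets, $|dh|\le s$, and (χ) holds with $h$ in place of $\chi_n$. On a graph, $h$ can be the distance to a root in an intrinsic metric with finite balls and jump size $s$. Let $\Lambda(R)\geq 3$ bound $\operatorname{Deg}$ on the simplices contained in $\{h\le R\}$. The cut-offs $\min\{1,(R-h)_+/(R-\sqrt R)\}$, with $R\to\infty$, show that $K$ is χ-complete and that
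$$
\lambda(K)\le s\,\liminf_{R\to\infty}\frac{\log\log\Lambda(R)}{R}.\tag{2}
$$
Hence **all powers of $D$ are ESA if $\Lambda(R)\le\exp\exp(o(R))$**. Graphs with $\operatorname{Deg}x=O(|x|^2)$ are the special case $h=\log(1+|x|)$, in which $\Lambda(R)=O(e^{2R})$.

## 2. Proof of Theorem A

Let $H_0^1$ be the closure of $C_c(V)$ in $H^1$. With $d$ and $\delta$ defined on finitely supported cochains,
$$
\bar D=\begin{pmatrix}0&\bar\delta\\ \bar d&0\end{pmatrix},\qquad 
D^*=\begin{pmatrix}0&d^*\\ \delta^*&0\end{pmatrix}.
$$
The identities $\bar d=\delta^*$ and $d^*=\bar\delta$ are adjoint to each other. Since $\operatorname{Dom}\bar d=H_0^1$ and $\operatorname{Dom}\delta^*=H^1$, condition (a) is equivalent to $H^1=H^1_0$.

**(c) ⇒ (b).** Fix a vertex $o$ and put $\chi_n=\min\{1,(n+1-\operatorname{dist}_\ell(o,\cdot))_+\}$. Then $|d\chi_n|\le\ell$. Apply (c) to functions with $f\ge1$ on $U$.

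**(b) ⇒ (a).** We use Maz'ya's truncation argument (see [R]). It suffices to show that every $f\in H^1$ with $f\geq0$ lies in $H_0^1$. By dominated convergence, $f_\varepsilon=\min\{(f-\varepsilon)_+,1/\varepsilon\}$ tends to $f$ in $H^1$ as $\varepsilon\to0$.

Every finite subset of $U=\{f>\varepsilon\}$ has capacity at most $\varepsilon^{-2}\|f\|_1^2$. Moreover,
$$|d(\chi_nf_\varepsilon)(e)|\le|df_\varepsilon(e)|+\varepsilon^{-1}|d\chi_n(e)|\,1_{\{e\cap U\ne\emptyset\}}.$$
By (b), the sequence $(\chi_nf_\varepsilon)_n$ is bounded in $H^1_0$, so it has a weakly convergent subsequence. It converges pointwise to $f_\varepsilon$. Hence $f_\varepsilon\in H_0^1$, and therefore $f\in H^1_0$.

**(a) ⇒ (c).** We combine an Evans-type potential with the supersolution construction of Hardy weights (see [KPP] for the latter on graphs).

*Step 1: two supersolutions.* For real $g\in H^1$, let $\mathcal Rg$ be the element of least norm in the closed convex set $\{f\in H^1\text{ real}:f\ge g\}$. Comparing it with $\mathcal Rg+t1_x$ for $t>0$ gives $(\Delta+1)\mathcal Rg\ge0$.

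Choose a strictly positive $g\in H^1$ and put $u=\mathcal Rg$. By (a) there are real $\varphi_n\in C_c(V)$ with $\|u-\varphi_n\|_1\le2^{-n}$. Put
$$v=\mathcal R\Big(u+\sum_{n\ge1}|u-\varphi_n|\Big).$$
Then $v\ge u>0$, and $v\ge(n+1)u$ outside the supports of $\varphi_1,\dots,\varphi_n$. So $h=\frac12\log(v/u)$ has finite sublevel sets.

*Step 2: a Hardy inequality.* Let $w\in\{u,v\}$. For an edge $xy$, put $t_{xy}=t^w_{xy}=\sqrt{w(y)/w(x)}$. Since $t_{xy}t_{yx}=1$,
$$|f(x)-f(y)|^2\ge(1-t_{xy})|f(x)|^2+(1-t_{yx})|f(y)|^2.$$
The inequality $(\Delta+1)w\ge0$ reads $\sum_ym(xy)(1-t_{xy}^2)\ge-m(x)$. Using $(1-t)^2=2(1-t)-(1-t^2)$, we obtain for $f\in C_c(V)$
$$
\sum_x|f(x)|^2\sum_ym(xy)(1-t^w_{xy})^2\le2\|df\|^2+\|f\|^2\le 2\|f\|_1^2.\tag{3}
$$
By Fatou's lemma, (3) extends to $H_0^1=H^1$.

*Step 3: the metric.* For all $t>0$ we have $\min\{1,|\log t|\}\le2|1-t|$. Hence $\ell_1=\min\{1,|dh|\}$ satisfies
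$$\ell_1(xy)^2\le8(1-t^u_{xy})^2+8(1-t^v_{xy})^2.$$
Put $\ell_0(xy)=\max\{\operatorname{Deg}x,\operatorname{Deg}y\}^{-1/2}$, so that $\sum_{e\ni x}m(e)\ell_0(e)^2\le m(x)$. By (3), the lengths $\ell=\frac16\max\{\ell_0,\ell_1\}$ satisfy the inequality in (c), since $32+1\le36$.

Suppose some ball is infinite. By König's lemma there is an infinite path of finite $\ell$-length without repeated vertices. Along it $\sum\min\{1,|dh|\}<\infty$, so $h$ is bounded on an infinite set. This contradicts Step 1. ∎

As an application, it suffices to charge each edge to only one of its endpoints.

**Corollary.** *Choose an endpoint $x_e$ of each edge $e$ of a graph. Suppose a cut-off sequence satisfies $\sum_{e:\,x_e=x}m(e)|d\chi_n(e)|^2\le Cm(x)$ for all $x$ and $n$. Then $D$ is ESA.*

*Proof.* We have $\sum_{x\in e}|f(x)|^2\le3|f(x_e)|^2+2|df(e)|^2$ and $|d\chi_n|\le1$. So (b) holds with constant $3C+2$. ∎

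**Remark.** Every unweighted tree satisfies this condition: let $x_e$ be the endpoint farther from a root. On the other hand, [BGJ] constructs an unweighted tree on which $\Delta_1$ is not ESA. So the implication "$D$ ESA ⇒ $\Delta$ ESA", stated in the proposition following Theorem 1 of [AT], does not hold in general. We do not use it.

## 3. A Caccioppoli inequality with gain $\mu^{-1}$

The standard cut-off estimate for solutions of $(\Delta+\mu)w=0$ gains a factor $\mu^{-1/2}$ across one jump. The sharp threshold requires the gain $\mu^{-1}$. We obtain it by extending cut-offs to simplices through order statistics instead of averages.

We first record an elementary bound. Suppose $\kappa(x,y)=\kappa(y,x)\ge0$ and $\sum_{\tau\succ\sigma}m(\tau)\kappa(\sigma,\tau)^2\le Gm(\sigma)$ for all $\sigma$. Each simplex has at most $N+1$ faces of codimension one, so Cauchy–Schwarz gives
$$
\sum_{x\sim y}m(x\vee y)\kappa(x,y)|a(x)||b(y)|\le A\|a\|\|b\|,\qquad A=2\sqrt{(N+1)G}.\tag{4}
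$$

Fix a degree $j$ and one member $\chi$ of an admissible sequence. Put $s=\max|d\chi|$ and $h=1-\chi$. For a simplex $x$, let $h_0(x)$ be the smallest value of $h$ on its vertices. If $\dim x\ge1$, let $h_1(x)$ be the second smallest, counted with multiplicity. For $\sigma\prec\tau$,
$$
h_0(\tau)\le h_0(\sigma)\le h_1(\tau)\le h_0(\tau)+s,\qquad h_1(\tau)\le h_1(\sigma)\ \text{ if }\dim\sigma\ge1.\tag{5}
$$
Put
$$B(r)=\{x\in\Sigma_j:h_0(x)\le r\},\qquad S(r,r')=\{x\in\Sigma_j:r\le h_0(x)\le r'\}.$$
These sets are finite when $r,r'<1$.

**Lemma 1.** *Let $\mu>0$, and let $w$ be any $j$-cochain with $(\Delta+\mu)w=0$ pointwise. If $r\ge0$, $\eta>0$ and $r'=r+s+2\eta<1$, then*
$$\|w\|_{B(r)}\le\frac{4A^2}{\eta^2\mu}\,\|w\|_{S(r,r')}.$$

*Proof.* Put $X=\Sigma_j$ and $Y=\Sigma_{j-1}\cup\Sigma_{j+1}$, where $\Sigma_{-1}=\emptyset$. The cochain $v=Dw$ is supported on $Y$, and $Dv=-\mu w$. For real, finitely supported $\phi$ on $X\cup Y$,
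$$
\begin{aligned}
\mu\|\phi w\|^2+\|\phi v\|^2&=\langle\phi^2v,Dw\rangle-\langle Dv,\phi^2w\rangle\\
&=\sum_{x\in X,\ y\in Y,\ x\sim y}[x:y]\,m(x\vee y)\big(\phi(y)^2-\phi(x)^2\big)v(y)\overline{w(x)}.
\end{aligned}\tag{6}
$$
We apply this twice with $\phi=\min\{1,(\rho+\eta-\hat h)_+/\eta\}$. Here $\rho+\eta\le r'$, and in each dimension $\hat h$ is either $h_0$ or $h_1$. Such a $\phi$ has finite support and satisfies
$$
|\phi(y)^2-\phi(x)^2|\le\frac2\eta\operatorname{osc}_{x\vee y}(\chi)\,\max\{\phi(x),\phi(y)\}.\tag{7}
$$
Below, $x\in X$ and $y\in Y$ always satisfy $x\sim y$.

*First choice.* Take $\rho=r$, with $\hat h=h_0$ on $\Sigma_{j-1}\cup\Sigma_j$ and $\hat h=h_1$ on $\Sigma_{j+1}$. By (5), $\hat h(x)\le\hat h(y)$, so the maximum in (7) is $\phi(x)$. A nonzero term of (6) has $h_0(x)<r+\eta$. By (5), $y$ then belongs to
$$Z=\{y\in\Sigma_{j+1}:h_0(y)\le r+\eta\}\cup\{y\in\Sigma_{j-1}:h_0(y)\le r+s+\eta\}.$$
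Now (4), (6) and (7) give $\mu\|\phi w\|^2\le(2A/\eta)\|\phi w\|\,\|v\|_Z$. Since $\phi=1$ on $B(r)$,
$$\|w\|_{B(r)}\le\frac{2A}{\eta\mu}\|v\|_Z.\tag{8}$$

*Second choice.* If $j=0$, take $\rho=r+\eta$ and $\hat h=h_0$. If $j\ge1$, take $\rho=r+s+\eta$, with $\hat h=h_0$ on $\Sigma_{j-1}$ and $\hat h=h_1$ on $\Sigma_j\cup\Sigma_{j+1}$.

In both cases (5) shows that $\phi=1$ on $Z$ and that $\hat h(y)\le\hat h(x)$. So the maximum in (7) is $\phi(y)$. A nonzero term of (6) has $\hat h(x)>\rho$ and $\hat h(y)<\rho+\eta$. This forces $x\in S(r,r')$:

- if $j=0$, then $r<h_0(x)\le h_0(y)+s<r'$;
- if $j\ge1$, then $r<h_1(x)-s\le h_0(x)\le\hat h(y)<r'$.

Therefore $\|\phi v\|^2\le(2A/\eta)\|\phi v\|\,\|w\|_{S(r,r')}$, and so $\|v\|_Z\le(2A/\eta)\|w\|_{S(r,r')}$. Combine this with (8). ∎

Apply Lemma 1 to $\chi_n$ with $r=0$ and $\eta=1/4$, and let $n\to\infty$. Every $j$-simplex eventually lies in $B(0)$. We obtain
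$$
w\in\ell^2,\quad(\Delta+\mu)w=0,\quad\mu>64A^2\quad\Longrightarrow\quad w=0.\tag{9}
$$

## 4. Proof of Theorem B

A strictly positive symmetric operator whose adjoint is injective is essentially self-adjoint [RS, Theorem X.26]. So (9) shows that $\Delta$ is ESA. The spaces $(D\pm i)C_c$ contain the dense space $(\Delta+1)C_c$. Hence $D$ is ESA, and $\bar D^2=\bar\Delta$.

Put $L=\bar\Delta+1$ and $p=k/2$. Since $LC_c\subset C_c$, the space $C_c$ lies in the domain of every power of $L$. By the spectral theorem, $C_c$ is a core for $|\bar D|^k$ if and only if $L^pC_c$ is dense in $\ell^2$. For $p\le1$ this holds because $LC_c$ is dense and $L^{p-1}$ is bounded with dense range.

Now let $2<k<k_*(\lambda(K))$ and put $\theta=1-1/p\in(0,1)$. The hypothesis says that $\lambda(K)<\log(1/\theta)$. After passing to a subsequence, we have an admissible sequence and an $\varepsilon\in(0,1/4)$ with
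$$s_n\log\log\Lambda_n\le(1-2\varepsilon)\log(1/\theta)\qquad\text{for all }n.\tag{10}$$

Since $L$ preserves degrees, we fix $j$ and work with $j$-cochains. Let $g\in\ell^2$ be orthogonal to $L^pC_c$, with $\|g\|\le1$. We must show that $g=0$. Constants $C\geq1$ below depend only on $p$, $N$ and $G$.

**Step 1: a family of solutions that is almost polynomial in $\mu$.** Put $J=\lceil p\rceil-1\ge1$ and $\alpha=p-J\in(0,1]$. Every linear functional on $C_c$ is given by pairing with a cochain. So we can define cochains $w_\mu$ for $\mu>0$, and $a_i$ for $0\le i<J$, by
$$
\langle f,w_\mu\rangle=\langle(L+\mu)^{-1}L^pf,g\rangle,\qquad\langle f,a_i\rangle=\langle L^{p-1-i}f,g\rangle\qquad(f\in C_c).
$$
We have $\langle(L+\mu)f,w_\mu\rangle=\langle L^pf,g\rangle=0$. Hence $(\Delta+1+\mu)w_\mu=0$ pointwise.

For $t>0$,
$$
\frac{t^p}{t+\mu}=\sum_{i<J}(-\mu)^it^{p-1-i}+(-\mu)^J\frac{t^\alpha}{t+\mu},\qquad \frac{t^\alpha}{t+\mu}\le\mu^{\alpha-1}.
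$$
The spectral theorem therefore gives
$$
w_\mu=P(\mu)+z_\mu,\qquad P(\mu)=\sum_{i<J}(-\mu)^ia_i,\qquad\|z_\mu\|\le\mu^{p-1}.\tag{11}
$$
We shall prove that all $a_i$ lie in $\ell^2$. For finite $S\subset\Sigma_j$, put
$$M(S)=\max\Big\{1,\ \max_{i<J}\|a_i\|_S^{1/(p-1-i)}\Big\}.$$
Note that $p-1-i\ge\alpha$. In Steps 2–4 we fix $\chi=\chi_n$, use the notation of §3, and write $s,\Lambda,\Theta$ for $s_n,\Lambda_n,\Theta_n$.

**Step 2: contraction.** *If $r\geq0$, $0<\eta\le1$ and $r'=r+s+2\eta<1$, then*
$$M(B(r))\le(C\eta^{-2})^{1/\alpha}\,M(S(r,r'))^\theta.\tag{12}$$

Put $M=M(S(r,r'))$ and $\nu=M^\theta\in[1,M]$. Let $\mu\in\{\nu,2\nu,\dots,J\nu\}$. By (11),
$$\|w_\mu\|_{S(r,r')}\le\sum_{i<J}\mu^iM^{p-1-i}+\mu^{p-1}\le CM^{p-1}=C\nu^p.$$
Lemma 1, applied with $\mu+1$, gives $\|w_\mu\|_{B(r)}\le C\eta^{-2}\nu^{p-1}$. By (11), $P(\mu)$ obeys a bound of the same form. Thus
$$\Big\|\sum_{i<J}(-l)^i\,\nu^ia_i\Big\|_{B(r)}\le C\eta^{-2}\nu^{p-1}\qquad(l=1,\dots,J).$$
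Inverting the Vandermonde matrix $((-l)^i)$ yields $\|a_i\|_{B(r)}\le C\eta^{-2}\nu^{p-1-i}$. This proves (12).

**Step 3: a crude bound.** *If $(2J+1)s<r\le r'<1-(2J+1)s$, then*
$$\log M(S(r,r'))\le C\log\Lambda.\tag{13}$$

The set $\Theta$ is closed under taking faces. Apply (4) with $\kappa(\sigma,\tau)=1_\Theta(\sigma)$ for $\sigma\prec\tau$, and with $\Lambda$ in place of $G$. This gives $\|Df\|\le2\sqrt{(N+1)\Lambda}\,\|f\|$ whenever $f$ is supported in $\Theta$.

Now let $f$ be supported in $S(r,r')$. By (5), the cochains $f,Df,\dots,D^{2J}f$ are all supported in $\Theta$. Since $p-1\le J$ and $L\ge1$,
$$|\langle f,a_i\rangle|\le\|L^Jf\|\le(C\Lambda)^J\|f\|.$$
As $\log\Lambda\geq1$, this proves (13).

**Step 4: iteration.** Put
$$\eta_l=2^{-l-2}\varepsilon,\qquad r_0=0,\qquad r_{l+1}=r_l+s+2\eta_l,\qquad q=\lfloor(1-2\varepsilon)/s\rfloor.$$
For large $n$ we have $q\geq1$ and $\frac12-2s\le r_{q-1}\le r_q\le1-\varepsilon$. Since $s_n\to0$, (13) applies to $S(r_{q-1},r_q)$ for large $n$. Apply (12) $q$ times, using $S(r_l,r_{l+1})\subset B(r_{l+1})$:
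$$
\log M(B(0))\le\frac1\alpha\sum_{l\ge0}\theta^l\log(C\eta_l^{-2})+C\theta^q\log\Lambda.
$$
The series converges and does not depend on $n$. By (10), $\log\Lambda\le\theta^{-(1-2\varepsilon)/s}$, so $\theta^q\log\Lambda\le1/\theta$.

Thus $M(B(0))$ is bounded independently of $n$. Every finite subset of $\Sigma_j$ lies in $B(0)$ for large $n$. Hence all $a_i$ belong to $\ell^2$.

**Step 5: conclusion.** By (11), $w_\mu\in\ell^2$. By (9), $w_\mu=0$ for all $\mu>64A^2$.

Fix $f\in C_c$ and let $E$ be the spectral measure of $L$. The complex measure $d\omega(t)=t^p\,d\langle E(t)f,g\rangle$ on $[1,\infty)$ is finite, because $f\in\operatorname{Dom}L^p$. Its Stieltjes transform $\int(t+\mu)^{-1}d\omega(t)$ equals $\langle f,w_\mu\rangle$ for $\mu>0$, so it vanishes on a half-line. By analyticity it vanishes on $\mathbb C\setminus(-\infty,-1]$, and therefore $\omega=0$. It follows that $\langle f,g\rangle=\int t^{-p}d\omega=0$. As $f\in C_c$ was arbitrary, $g=0$. ∎

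## 5. Proof of Theorem C

The example is in the spirit of Jacobi matrices with finite index of determinacy [BD].

**The tree.** For $n\ge0$ put
$$
W_n=\big\lceil16^{(n+1)\beta^n}\big\rceil\ \text{ with }\beta=e^\lambda\quad(\lambda<\infty),\qquad W_n=16^{(n+1)!}\quad(\lambda=\infty).
$$
Let $T_n$ be the tree with root $x_n$ in which every vertex has $W_n$ children. Form $K$ by joining $x_n$ to $x_{n+1}$ for every $n$, and take $m\equiv1$.

For $z\in T_n$, let $|z|$ now denote its depth in $T_n$, and put $h(z)=n+|z|/\sqrt{W_n}$. Then $h$ has finite sublevel sets, $|dh|\le1$, and $\sum_{e\ni z}|dh(e)|^2\le3$. On $\{h\le n\}$ the degree is at most $W_n+2$. By (2), $K$ is χ-complete and $\lambda(K)\le\lambda$.

Fix $k>2$ with $k\ge k_*(\lambda)$. Put $p=k/2$, $\gamma=p-1$ and $L=\bar\Delta_0+1$. We show that $L^pC_c(V)$ is not dense, so that $C_c$ is not a core for $|\bar D|^k$. Theorem B then excludes $\lambda(K)<\lambda$, and Theorem C follows. The statement about $\Delta_0^2$ is the case $p=2$.

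**Growth estimates.** Put $\Pi_n=\prod_{l<n}W_l$ and $b_n=\Pi_nW_n^{-\gamma}$. We claim that
$$\sum_n32^nb_n<\infty,\qquad\sum_{n\geq1} n\,32^n\,\frac{W_{n-1}}{W_n}<\infty.\tag{14}$$

If $\lambda<\infty$, then $k\ge k_*(\lambda)$ means $\gamma\ge1/(\beta-1)$. So $\sum_{l<n}(l+1)\beta^l\le\gamma n\beta^n$, which gives $b_n\le2^n16^{-\gamma\beta^n}$. Also $W_{n-1}/W_n\le2\cdot16^{-\beta^n}$.

If $\lambda=\infty$, then $b_n\le16^{(2-\gamma(n+1))n!}$ and $W_{n-1}/W_n=16^{-n\cdot n!}$. In both cases (14) follows.

**A solution of $(\Delta_0+1)u=0$.** The polynomial $W_nq^2-(W_n+2)q+1$ changes sign on $(0,1/W_n)$, so it has a root $q_n$ there. Put $e_n(z)=q_n^{|z|}$ on $T_n$ and $e_n=0$ elsewhere. Then $\|e_n\|^2=\sum_{i\geq0}(W_nq_n^2)^i\le2$. Define
$$u_{-1}=u_0=1,\qquad u_{n+1}=\big(3+W_n(1-q_n)\big)u_n-u_{n-1}.$$
The function $u=\sum_{n\geq0} u_ne_n$ satisfies $(\Delta_0+1)u=0$ pointwise. Away from the roots this is the equation for $q_n$, and at $x_n$ it is the recursion. By induction, $0<u_n\le u_{n+1}\le2W_nu_n$. Hence
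$$u_n\le2^n\Pi_n.\tag{15}$$

**The functions $e_n$ have little mass at low energies.** Write $L=L'+\Delta_{\rm sp}$. Here $L'=\bigoplus_n(\Delta_{T_n}+1)$, and $\Delta_{\rm sp}$ is the Laplacian of the edges $x_nx_{n+1}$, so $0\le\Delta_{\rm sp}\le4$.

The adjacency operator of $T_n$ is the sum of the map $f\mapsto f\circ\text{parent}$, which has norm $\sqrt{W_n}$, and its adjoint. Since $W_n\ge16$,
$$\Delta_{T_n}\ge W_n-2\sqrt{W_n}\ge W_n/2.$$

Let $Q_n$ be multiplication by the indicator of $\bigcup_{i\ge n}T_i$. Let $P_l$ be the spectral projection of $L$ for $[0,W_l/4]$. Then $P_0=0$, the projection $Q_n$ commutes with $L'$, and $Q_n\Delta_{\rm sp}=Q_n\Delta_{\rm sp}Q_{n-1}$ for $n\geq1$. For $1\le l\le n$,
$$
\frac{W_n}2\|Q_nP_l\|\le\|L'Q_nP_l\|=\|Q_nP_lLP_l-Q_n\Delta_{\rm sp}Q_{n-1}P_l\|\le\frac{W_l}4\|Q_nP_l\|+4\|Q_{n-1}P_l\|.
$$
Thus $\|Q_nP_l\|\le(16/W_n)\|Q_{n-1}P_l\|$. Iterating, and using $e_n=Q_ne_n$, we get
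$$\|P_le_n\|\le\sqrt2\,16^n\,\Pi_l/\Pi_{n+1}\qquad(1\le l\le n).\tag{16}$$

**An orthogonal vector.** The decomposition $I=\sum_{l=1}^n(P_l-P_{l-1})+(I-P_n)$ gives
$$\|L^{-\gamma}e_n\|\le\sum_{l=1}^n(W_{l-1}/4)^{-\gamma}\|P_le_n\|+\sqrt2\,(W_n/4)^{-\gamma}.$$
Together with (15) and (16), this yields
$$u_n\|L^{-\gamma}e_n\|\le\sqrt2\,4^\gamma\,32^n\Big(\frac1{W_n}\sum_{l<n}W_lb_l+b_n\Big).$$
The sequence $(b_l)$ is bounded, so the right side is summable by (14). Therefore $g=\sum_nu_nL^{-\gamma}e_n$ converges in $\ell^2$, and
$$\langle L^\gamma\varphi,g\rangle=\langle\varphi,u\rangle\qquad(\varphi\in C_c(V)).$$
Taking $\varphi=1_{x_0}$ shows that $g\ne0$. Taking $\varphi=Lf$ with $f\in C_c(V)$ gives
$$\langle L^pf,g\rangle=\langle f,(\Delta_0+1)u\rangle=0.$$
So $L^pC_c(V)$ is not dense. ∎
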